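\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\RP{\mathbf{RP}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title{On the number of regions of real hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of Gr\"unbaum and Arnold on the possible numbers of regions cut out by $n$ hyperplanes in real projective space. For $n$ larger than an absolute constant, and in all dimensions at once, we determine every possible number above $\frac54 n^{3/2}$. In particular, each integer between $2n^{3/2}$ and $2^{n-1}-n$ occurs, and it does so in the least dimension allowed by Schl\"afli's bound. This extends results of Martinov in the plane and of Shnurnikov in fixed dimension.
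\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An arrangement of $n$ distinct hyperplanes divides $\RP^d$ into at most
\[ S_d=S_d(n)=\sum_{i=0}^{d}\binom{n-1}{i} \]
regions, with equality in general position. This bound goes back to Schl\"afli. It is much less clear which smaller numbers occur. Let $F_d(n)$ be the set of all numbers of regions of such arrangements. We allow the hyperplanes to have a common point, so that $F_d(n)\subseteq F_{d+1}(n)$. The same set counts the regions cut out by $n-1$ affine hyperplanes in $\R^d$, and its double is the set of vertex numbers of zonotopes of dimension at most $d+1$ with $n$ zones. \\

Gr\"unbaum \cite{Gru} asked for a description of $F_2(n)$, and the question was raised again by Arnold \cite{Arn}. The answer is due to Martinov \cite{Mar93, Mar95}. It is an explicit union of intervals, recalled in Theorem \ref{martinov}, whose last gap lies near $\sqrt2\,n^{3/2}$. The problem in higher dimension was taken up by Shnurnikov. He showed in \cite{Shn12} that, for $n\geq 71$, every gap of $F_3(n)$ is a gap of $F_2(n)$. In \cite{Shn15} he showed that, for $d\geq 4$ and $n$ large, $F_d(n)$ contains all integers between $2n^{3/2}$ and $S_d$. In the latter statement the bound on $n$ has to depend on $d$, since $2^{n-1}-3$ is not a number of regions in any dimension. These results therefore concern values of polynomial size in $n$, whereas the number of regions can be as large as $2^{n-1}$. \\

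The purpose of this article is to treat all dimensions simultaneously. Our first main result says that every integer between two consecutive Schl\"afli bounds occurs, except in the last two dimensions.

\begin{theorem}\label{thmA}
There is an absolute constant $n_0$ such that, if $n\geq n_0$ and $3\leq d\leq n-3$, then every integer $f$ with $S_{d-1}<f\leq S_d$ belongs to $F_d(n)$.
\end{theorem}

The range of $d$ cannot be enlarged at either end. We also determine which of the last planar gaps can be filled in higher dimension. Together, these results give the following classification.

\begin{theorem}\label{thmB}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $d\geq 3$ be arbitrary and let $f\geq\frac54 n^{3/2}$ be an integer. Then $f\in F_d(n)$ if and only if $f\leq S_d$ and one of the following holds:
\begin{itemize}
\item[(i)] $f\in F_2(n)$ or $f/2\in F_2(n-1)$;
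\item[(ii)] $2n^{3/2}\leq f\leq 2^{n-1}-n$;
\item[(iii)] $f=2^{n-1}$, or $f=2^{n-1}-2^i$ with $1\leq 2^i<n$.
\end{itemize}
\end{theorem}

For instance, an odd number above $\frac54n^{3/2}$ lying in one of Martinov's gaps occurs in no dimension. We do not classify the values below $\frac54 n^{3/2}$, and the constant $n_0$ given by our proof is very large. \\

Let us describe the proof of Theorem \ref{thmA}. We start from an arrangement in general position and degenerate it so as to destroy exactly $S_d-f$ regions. In fixed dimension, this reduces to writing an integer as a sum of binomial coefficients with small arguments. When $d$ is comparable with $n$, we need exponentially many different outcomes, and there are too few hyperplanes to spend a separate group of them on each term of such a sum. We instead first approximate $f$ greedily by a nested configuration. We then correct the error by forcing prescribed numbers of small minors of the defining matrix to vanish. Each such minor destroys a known number of regions, depending only on its last column, and these numbers serve as the place values of a numeral system. The main point is that consecutive place values have ratio at most $n^3$, while blocks with twenty columns supply all digits up to $n^5$ and can be placed so that they do not interact.

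Several ingredients are classical. Nested configurations are a special case of the lattice path matroids of \cite{BMN}, and our greedy procedure is a weighted form of the Macaulay expansion of an integer. The effect of relaxing a circuit-hyperplane is standard \cite{BO}. Producing dependent sets from subsets with a given sum is familiar from the orchard problem and from \cite{GS}. An analogous question of Welsh, on the number of bases of a matroid, is studied in \cite{FW}.

\section{Preliminaries}

In this section, we recall how regions are counted and construct the configurations which serve as building blocks.

\subsection{Configurations}

A \emph{configuration} $X$ is a finite non-empty set of pairwise non-proportional non-zero vectors in a real vector space. By taking equations, arrangements of $n$ hyperplanes in $\RP^d$ correspond to configurations of $n$ vectors of rank at most $d+1$. We write $f(X)$ for the number of regions. Parameters are called \emph{generic} if they are algebraically independent over the field generated by all previous choices.

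The formula
\begin{equation}\label{defw}
(1+t)\,w_X(t)=\sum_{A\subseteq X}(-1)^{|A|}(-t)^{\rk A}
\end{equation}
defines a polynomial $w_X$ of degree less than $\rk X$, and Zaslavsky's theorem \cite{Zas} states that
\[ f(X)=w_X(1). \]
We also use the broken circuit theorem (see \cite{OT}). After ordering $X$, it provides a family of independent subsets, called \emph{nbc sets}, which is closed under taking subsets and is such that, for every subspace $G$,
\begin{equation}\label{nbc}
\sum_{A\subseteq X,\ \spn A=G}(-1)^{|A|-\rk A}=\#\{\text{nbc sets spanning }G\}.
\end{equation}
In particular, the coefficient of $t^j$ in $(1+t)w_X$ lies between $0$ and $\binom{|X|}{j}$.

For a polynomial $w$, let $[w]_\rho$ be the sum of its terms of degree less than $\rho$, and put
\[ u_{\rho,N}=[(1+t)^{N-1}]_\rho. \]

\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item For a direct sum, $w_{X\oplus Y}=(1+t)w_Xw_Y$.
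\item If $2\leq\rho\leq\rk X$, the image of $X$ under a generic linear map to $\R^\rho$ is a configuration with polynomial $[w_X]_\rho$. In particular, $N\geq \rho$ generic vectors of $\R^\rho$ have polynomial $u_{\rho,N}$.
\item Let $\rk X=\rho\geq2$. Adding a vector outside $\spn X$ replaces $w_X$ by $(1+t)w_X$. Adding a generic vector of $\spn X$ replaces it by $[(1+t)w_X]_\rho$.
\item Lowering the rank of a subset $A$ from $j$ to $j-1$ in \eqref{defw} subtracts $(-1)^{|A|-j}t^{j-1}$ from $w_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (4) are read off from \eqref{defw}. A generic map to $\R^\rho$ replaces $\rk A$ by $\min(\rk A,\rho)$, which does not change \eqref{defw} modulo $t^\rho$. This gives (2), and (3) follows from (1) and (2).
\end{proof}

We will use the planar classification in the following form. Intervals always consist of integers.

\begin{theorem}[{\cite{Mar93,Mar95}}]\label{martinov}
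Put $T_s=(s+1)(n-s)+\binom s2$. Then
\[ F_2(n)=\bigcup_{s=0}^{n-2}\Big[\,T_s-\min\big(\tbinom s2,\,n-s-2\big),\ T_s\,\Big]. \]
\end{theorem}

As $T_s-T_{s-1}=n-s-1$, there is no gap above $T_{s-1}$ once $\binom s2\geq n-s-2$. Hence, for large $n$, the set $F_2(n)$ contains all integers from $2n^{3/2}$ to $S_2=\binom n2+1$.

\subsection{Sums of binomial coefficients}

The next lemma is only needed in bounded rank. Its analogue for $r=3$ amounts to prescribing the sum of the squares of the parts of a partition, a problem studied by Reznick \cite{Rez}.

\begin{lemma}\label{sunflower}
Fix $r\geq4$. If $k$ is large enough and $0\leq y\leq k^{r-2}$, there is a configuration of $k$ vectors, of rank $r$, with polynomial $u_{r,k}-yt^{r-1}$.
\end{lemma}

\begin{proof}
Write $y=\sum_i\binom{p_i+r-3}{r-1}$ with $p_i\geq2$, each time choosing the largest possible term. Then $p_1=O(y^{1/(r-1)})$, and the remainder is $O(y^{(r-2)/(r-1)})$, which is at most $y/2$ unless $y$ is bounded. Thus $\sum p_i=o(k)$.

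Choose distinct hyperplanes $H_i\subset\R^r$ containing a fixed subspace $L$ of dimension $r-2$. Take $r-2$ generic vectors in $L$, then $p_i$ generic vectors in each $H_i$, and the remaining vectors generic in $\R^r$. By Rado's theorem \cite{Rad}, generic vectors chosen in a family of subspaces are independent exactly when any $j$ members of the family span a space of dimension at least $j$. So a subset $A$ has rank $\min(|A|,r)$, unless $|A|\geq r$ and $A$ lies in some $H_i$, in which case its rank is $r-1$. The hyperplane $H_i$ contains $s=p_i+r-2$ vectors, and
\[ \sum_{a\geq r}(-1)^{a-r}\binom sa=\binom{s-1}{r-1}. \]
We conclude by Lemma \ref{rules}(4).
\end{proof}

\subsection{Matrices with prescribed vanishing minors}

Two sets of the same size are \emph{adjacent} if one is obtained from the other by exchanging a single element.

\begin{definition}
A real matrix $A$ is \emph{separated} if it has no zero entry and, for every set $J$ of columns, no two of the row sets $I$ with $|I|=|J|$ and $\det A[I,J]=0$ are adjacent.
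\end{definition}

\begin{lemma}\label{block}
Let $m\geq3$, $p\geq2$, $N\geq mp$ and $0\leq D\leq p^{\lfloor m/2\rfloor}$ be integers. There is a separated $N\times m$ matrix with exactly $D$ vanishing minors, all of size $m$. Its rows form a configuration with polynomial $u_{m,N}-Dt^{m-1}$.
\end{lemma}

\begin{proof}
Put $l=\lfloor m/2\rfloor$. Choose generic $g_1,\dots,g_{m-1}$ and define $g_m$ by $\sum g_i=1-D$. For $1\leq i\leq l$, form the two groups of numbers
\[ \{g_i+ap^{i-1}:0\leq a<p\},\qquad \{g_{l+i}+ap^{i-1}:0\leq a<p\}. \]
If $m$ is odd, add the group $\{g_m\}$. Complete these $m$ groups by generic numbers to a set $\Theta$ of $N$ distinct real numbers. An $m$-subset of $\Theta$ with sum zero contains none of the extra numbers and meets all groups equally often, hence once each. By expansion in base $p$, these subsets correspond to the solutions of $y+y'=D-1$ with $0\leq y,y'<p^l$. There are exactly $D$ of them. No two are adjacent, since the elements of $\Theta$ are distinct.

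Consider the matrix with rows $(1,\theta,\dots,\theta^{m-2},\theta^m)$, for $\theta\in\Theta$. The determinant of $m$ rows is the Vandermonde determinant times the sum of the corresponding $\theta$, and any $m-1$ rows are independent. Multiplying on the right by a generic $m\times m$ matrix makes all smaller minors non-zero. Finally, any $m+1$ rows span $\R^m$, so the last assertion follows from Lemma \ref{rules}(4).
\end{proof}

\begin{lemma}\label{glue}
Let $A_1,\dots,A_l$ be separated matrices with the same number of rows, and let $\Delta_1,\dots,\Delta_l$ be generic diagonal matrices. Every minor of $(\Delta_1A_1|\cdots|\Delta_lA_l)$ which uses columns from at least two of the $A_j$ is non-zero.
\end{lemma}

\begin{proof}
Let the minor have row set $I$ and use the columns $J_j$ of $A_j$. Its Laplace expansion is indexed by the partitions $I=\bigsqcup I_j$ with $|I_j|=|J_j|$, and different partitions give different monomials in the entries of the $\Delta_j$. Call $I_j$ bad if $\det A_j[I_j,J_j]=0$. It suffices to find a partition without bad parts.

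Take a partition with the fewest bad parts and suppose that $I_1$ is bad. Then $|I_1|\geq2$. Pick an element $i'$ of another non-empty part, say $I_2$. Exchanging $i'$ with any $i\in I_1$ makes the first part good. The resulting second parts, as $i$ varies, are pairwise adjacent, so at most one of them is bad. Some exchange therefore lowers the number of bad parts, a contradiction.
\end{proof}

\section{Greedy descent}

We now describe the approximation procedure. It constructs a configuration backwards, deciding for one vector at a time whether it is to lie in the span of the preceding ones.

\subsection{States and steps}

\begin{definition}
A \emph{state} $(\rho,b,W,R)$ consists of a rank $\rho\geq2$, a corank $b\geq1$, integer weights $W_0\geq\dots\geq W_{\rho-1}\geq1$ and an integer remainder $R\geq0$. We write $V=W_{\rho-1}$ and $\langle W,\sum w_it^i\rangle=\sum W_iw_i$. The \emph{value} of the state is $\langle W,u_{\rho,\rho+b}\rangle-R$.
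\end{definition}

Put $W'_i=W_i+W_{i+1}$, where $W_\rho=0$, and put $\gamma=\binom{\rho+b-2}{b-1}V$. We consider two steps.
\begin{itemize}
\item A \emph{free step} leads to $(\rho,\,b-1,\,W',\,R)$.
\item A \emph{drop}, allowed if $\gamma\leq R$, leads to $(\rho-1,\,b,\,(W'_0,\dots,W'_{\rho-2}),\,R-\gamma)$.
\end{itemize}
A free step leaves $V$ unchanged, and a drop at least doubles it. For $\deg w<\rho$, we have
\begin{equation}\label{adjoint}
\langle W,[(1+t)w]_\rho\rangle=\langle W',w\rangle.
\end{equation}

\begin{lemma}\label{nested}
Both steps preserve the value. Suppose that a sequence of steps starts at a state $(\rho,b,W,R)$ of value $f$ and ends with remainder $R_*$. Then there is a configuration $Y$ of $\rho+b$ vectors, of rank $\rho$, with $\langle W,w_Y\rangle=f+R_*$.
\end{lemma}

\begin{proof}
With $N=\rho+b$, Pascal's rule gives
\[ u_{\rho,N}=[(1+t)u_{\rho,N-1}]_\rho=(1+t)u_{\rho-1,N-1}+\tbinom{N-2}{b-1}t^{\rho-1}. \]
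Together with \eqref{adjoint}, this proves the first claim. To construct $Y$, start from generic vectors with the rank and corank of the last state and read the steps backwards. Add a generic vector of the current span for each free step, and a vector outside the span for each drop. Then apply Lemma \ref{rules}(3) and \eqref{adjoint}.
\end{proof}

The \emph{greedy step} is the drop if it is allowed, and the free step otherwise. We call a state \emph{balanced} if $R<\binom{\rho+b-1}{b}V$.

\begin{lemma}\label{balanced}
\leavevmode
\begin{enumerate}
\item A greedy free step leads to a balanced state.
\item A drop from a balanced state leads to a balanced state and multiplies $R$ by less than $\rho/(\rho+b)$.
\item In a run of consecutive drops starting from a balanced state with $V=V^\circ$, every state from which a drop is made satisfies $V<(\rho+b)V^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
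Part (1) restates the inequality $R<\gamma$. During a run of drops we have $V\geq V^\circ$, so the inequality $R<\binom{\rho+b-1}{b}V^\circ$ is preserved, by Pascal's rule. Hence the states remain balanced, and comparing this inequality with $\gamma\leq R$ gives (3). Finally, for a drop from a balanced state, $\gamma/R>b/(\rho+b-1)$, which completes (2).
\end{proof}

\subsection{Ratios of weights}

For $0\leq j\leq\rho-2$, put $\tau_j=W_{\rho-2-j}/W_{\rho-1-j}$.

\begin{lemma}\label{ratios}
\leavevmode
\begin{enumerate}
\item After $l$ steps, of which $q$ are drops, the new ratio of index $j$ is at most $\tau_{j+q}+l$.
\item A state reached in $\nu$ steps from constant weights satisfies $\tau_j\leq1+\nu/(j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A free step replaces the ratios by
\[ \tau'_0=\tau_0+1,\qquad \tau'_j=\frac{\tau_j+1}{1+1/\tau_{j-1}}\quad(j\geq1). \]
After a drop, the ratio of index $j$ is $\tau'_{j+1}$. This gives (1). For (2), we argue by induction on $\nu$. The bound for $\tau'_0$ is clear, and for $j\geq1$ we have
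\[ \tau'_j\leq\frac{2j+2+\nu}{j+1}\cdot\frac{j+\nu}{2j+\nu}\leq\frac{j+2+\nu}{j+1}. \]
The right hand side decreases with $j$, so the bound also holds after a drop.
\end{proof}

\section{Realisation}

In this section, we prove Theorem \ref{thmA}. Put $r=d+1$, so that $4\leq r\leq n-2$, and write
\[ f=S_{r-1}-x,\qquad 0\leq x<\binom{n-1}{r-1}. \]
We look for a configuration $X$ of $n$ vectors in $\R^r$ with $w_X(1)=f$. Throughout, $n$ is larger than a suitable absolute constant.

\subsection{The case $r<10^6$}

Only finitely many ranks are involved, so this case is covered by \cite{Shn12,Shn15}. We give a short proof for completeness. Constants in this subsection may depend on $r$.

Write $n=m+k$ with $m\geq m_0$ and $k\geq k_0$, where $m_0$ and $k_0$ are large constants. By Theorem \ref{martinov}, for every integer $0\leq y\leq\binom m2-2m^{3/2}$ there is a configuration $Z$ of $m$ vectors with $w_Z=u_{3,m}-yt^2$. Let $P$ be given by Lemma \ref{sunflower}, with $w_P=u_{r,k}-y't^{r-1}$. By Lemma \ref{rules}, a generic image of $Z\oplus P$ in $\R^r$ has
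\[ G(k)-\alpha_ky-y' \]
regions. Here $\alpha_k=\sum_{i\leq r-3}\binom ki$, and $G(k)$ counts the subsets of $\{1,\dots,n-1\}$ of size less than $r$ having at most two elements in $\{1,\dots,m-1\}$. Since $\alpha_k\leq k^{r-2}$, we obtain the whole interval
\[ I_k=\big[\,G(k)-\alpha_k\lfloor\tbinom m2-2m^{3/2}\rfloor,\ G(k)\,\big]. \]
Consecutive intervals overlap, because
\[ 0\leq G(k)-G(k-1)=\binom{m-1}{2}\sum_{i\leq r-4}\binom{k-1}{i}\leq\frac{\alpha_km^2}{4}. \]
The lower end of $I_{k_0}$ is at most $2^{k_0}f(Z)$ for a configuration $Z$ with $f(Z)=O(n^{3/2})$, so it is less than $S_2$. The upper end of $I_{n-m_0}$ is $S_{r-1}-O(n^{r-4})$. The remaining values up to $S_{r-1}$ are given by Lemma \ref{sunflower} with $k=n$.

\subsection{The case $10^6\leq r\leq n^{0.9}$}

In this range, there are enough vectors to run the descent many times on disjoint sets. Put
\[ Q=n/r\geq n^{0.1},\qquad k=\lfloor rQ^{0.999}\rfloor,\qquad q=\lfloor r/10\rfloor. \]
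Let $X$ be a generic image in $\R^r$ of $Y_0\oplus\dots\oplus Y_{200}$, where each $Y_l$ has rank $r$, with $|Y_0|=n-200k$ and $|Y_l|=k$ for $l\geq1$. At first all the $Y_l$ are generic, so that $R=f(X)-f$ equals $x\leq(3Q)^r\leq Q^{1.001r}$. We modify the summands one at a time.

When the other summands are fixed, Lemma \ref{rules} gives $f(X)=\langle W,w_{Y_l}\rangle$. Here $W_i$ is the sum of the coefficients of degree at most $r-1-i$ of $\prod_{l'\neq l}(1+t)w_{Y_{l'}}$. Thus $W_{r-1}=1$, and $(r,|Y_l|-r,W,R)$ is a state of value $f$. It satisfies
\begin{equation}\label{weightbound}
W_i\leq\sum_{j\leq r-1-i}\binom{n-\rho-b}{j},
\end{equation}
and both steps preserve this inequality.

For $l=0,\dots,199$ in turn, we make greedy steps from this state until either $2q$ drops have been made or the corank has fallen to $b_1=\lceil rQ^{0.05}\rceil$. We then replace $Y_l$ by the configuration of Lemma \ref{nested}.

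\begin{lemma}\label{contraction}
Each of these replacements changes $R$ into a non-negative integer which is at most $\max(Q^{-0.004r}R,\ Q^{r/3})$.
\end{lemma}

\begin{proof}
We first show that a balanced state is reached after fewer than $q$ drops.

Let $l=0$ and suppose that the first $q$ steps are drops. Put $v=200k+q$. Since the remainder is non-negative, $f$ is at most the value at $t=1$ of $[(1+t)^vu_{r-q,n-v}]_r$. This value counts the subsets of $\{1,\dots,n-1\}$ of size less than $r$ which have fewer than $r-q$ elements outside the last $v$ positions. Such a subset of size $r-2$ or $r-1$ has at least $q-1$ elements in the last $v$ positions. Among all subsets of either size, the proportion with this property is at most
\[ 2^r\Big(\frac{v}{n-1}\Big)^{q-1}\leq 2^r\big(202\,n^{-0.0001}\big)^{r/11}\leq n^{-2}, \]
where we used $r\geq10^6$. Hence
\[ f\leq S_{r-3}+n^{-2}\Big(\tbinom{n-1}{r-2}+\tbinom{n-1}{r-1}\Big)\leq S_{r-2}, \]
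contrary to the choice of $f$. So one of the first $q$ steps is free, and Lemma \ref{balanced}(1) applies.

If $l\geq1$, we may use the lemma for $l=0$. As $R$ never increases, we get
\[ R\leq Q^{0.997r}<(Q^{0.999}/2)^{r-1}\leq\tbinom{k-1}{r-1}, \]
so the initial state is already balanced.

If the process stops after $2q$ drops, then at least $q$ of them were made from balanced states with $b>b_1$. By Lemma \ref{balanced}(2), they multiply $R$ by at most $Q^{-0.05q}\leq Q^{-0.004r}$. Otherwise it stops at a balanced state with $b=b_1$ and $r-\rho\leq r/5$. Then \eqref{weightbound} bounds the remainder by
\[ \binom{r+b_1}{r}\sum_{j\leq r/5}\binom nj\leq(6Q^{0.05})^r(15Q)^{r/5}\leq Q^{r/3}.\qedhere \]
\end{proof}

After the $200$ replacements we have $R\leq Q^{r/3}\leq\lfloor k/r\rfloor^{\lfloor r/2\rfloor}$. By Lemma \ref{block}, we can choose $Y_{200}$ with polynomial $u_{r,k}-Rt^{r-1}$. Since $W_{r-1}=1$, this gives $f(X)=f$.

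\subsection{The case $r>n^{0.9}$}

Put $c=n-r\geq2$, $L=\log_2n$ and $K=\lfloor\sqrt n\rfloor$. We now make a single descent, and impose the corrections on the same vectors.

\subsubsection{The descent}

Start from the state $(r,c,(1,\dots,1),x)$, whose value is $f$. If $c\geq3$, make one free step, whether or not it is greedy. Then make greedy steps as long as $b\geq20$, and finally make free steps until $b=2$. Denote the last state by $(\rho_*,2,W^*,R_*)$ and its last weight by $V_*$.

For $3\leq b\leq c$, let $\rho_b$ and $V_b$ be the rank and the last weight of the state of corank $b$ from which the free step is made. Put $\rho_1=\rho_2=\rho_*$. If $c\geq3$, then $\rho_c=r$ and $V_c=1$. By Lemma \ref{ratios}(2), all ratios $\tau_j$ are at most $n-1$, so a drop multiplies $V$ by at most $n$. Part (2) of the next lemma shows in particular that the procedure does not run out of rank.

\begin{lemma}\label{descent}
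\leavevmode
\begin{enumerate}
\item Every state of corank $b<c$ has $V\leq n^3V_{b+1}$. In particular, $V_b\leq n^3V_{b+1}$, and at most $3L$ drops are made at each corank.
\item The rank stays at least $n^{3/4}$.
\item We have $R_*<n^{20}V_*$. Moreover, $V_*=1$ if $c\leq20$, and $V_*=V_{20}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Drops occur only for $b\geq20$. If $b\leq c-2$, the claim follows from parts (1) and (3) of Lemma \ref{balanced}. Let $b=c-1$. We claim that, after $q$ drops,
\[ R<\binom{\rho+b}{b+1}+q\binom{\rho+b-1}{b}. \]
For $q=0$, this is the bound on $x$. Since $V\geq2^q\geq q+1$, the next drop subtracts at least $(q+1)\binom{\rho+b-2}{b-1}$, and the claim follows by Pascal's rule. Its right hand side is at most $n^2\binom{\rho+b-2}{b-1}$. So a drop is only made when $V<n^2$, which proves (1).

(2) Suppose that a drop is made from a state of rank $\rho=\lceil n^{3/4}\rceil$. At this state $R\geq V$, and
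\[ f\leq\langle W,u_{\rho,\rho+b}\rangle\leq\sum_{i<\rho}n^{\rho-1-i}V\,n^i\leq n^\rho V. \]
As $x\leq n\binom{n-1}{r-2}\leq nf$, we obtain $R\geq n^{-\rho-1}x$. Also $x\geq R>0$.

On the other hand, each of the first $\lfloor r/2\rfloor$ drops is followed by at least $r/3$ further drops before this state is reached. By (1), it is therefore made at a corank $b\geq r/(9L)$. At most $3L$ of these drops are made at corank $c-1$. The others start from balanced states, and each of them multiplies $R$ by at most $r/(r+b)\leq1-1/(10L)$. Hence $R\leq x\exp(-r/(30L))$. Since $r>n^{0.9}$, this contradicts the lower bound on $R$.

(3) If $c\leq20$, there are no drops and $R_*=x<\binom{n-1}{c}\leq n^{20}$. Otherwise the free step at corank $20$ is greedy and no drop follows it, so $R_*<\binom{\rho_*+18}{19}V_{20}$.
\end{proof}

\subsubsection{The expansion of the remainder}

For $2\leq s<\rho_*$, put
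\[ \delta(s)=\sum_{j=0}^{s-2}\binom{s}{j+2}W^*_{\rho_*-1-j}. \]

\begin{lemma}\label{expansion}
There are integers $s_i\geq2$ with $\sum s_i\leq n^{0.7}$, and integers $0\leq D\leq2^{\lfloor K/2\rfloor}$ and $0\leq D_b\leq n^3$, such that
\[ R_*=\sum_i\delta(s_i)+DV_K+\sum_{b=20}^{c}D_bV_b. \]
The term $DV_K$ is omitted if $c\leq K$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent}(1) and repeated division with remainder, a non-negative integer less than $V_a$, where $20\leq a\leq c$, is of the form $\sum_{b>a}D_bV_b$ with $0\leq D_b\leq n^3$. Here we use that $V_c=1$.

Consider the part of the descent which follows the free step at corank $K$ if $c>K$, and the whole descent if $c\leq K$. It has at most $K(1+3L)$ steps. Let $q$ be the number of drops among them.

Suppose first that $c>K$ and $q<n^{1/3}$. Then $R_*<n^{20+q}V_K\leq2^{\lfloor K/2\rfloor}V_K$. We take no $s_i$, put $D=\lfloor R_*/V_K\rfloor$, and expand what is left as above.

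In all other cases, the ratios of $W^*$ are at most $\lambda=2n^{2/3}$. Indeed, if $c\leq K$, they are at most $1+K(1+3L)$. If $c>K$ and $q\geq n^{1/3}$, the two parts of Lemma \ref{ratios} bound them by $1+n/(q+1)+K(1+3L)$. Now $\delta(2)=V_*$ and $\delta(s)\geq(2^s-s-1)V_*$, while Pascal's rule gives
\[ \delta(s+1)\leq\delta(s)+sV_*+\lambda\delta(s)\leq(\lambda+3)\delta(s). \]
Subtract from $R_*$ the largest possible $\delta(s)$, and repeat until less than $V_*$ is left. As $R_*<n^{20}V_*$, only values $s=O(L)$ are used, each at most $\lambda+3$ times. Hence $\sum s_i=O(\lambda L^2)$, which is at most $n^{0.7}$. By Lemma \ref{descent}(3), what is left is zero or is less than $V_{20}$. We expand it as above and take $D=0$.
\end{proof}

\subsubsection{The construction}

We first encode the digits $D$ and $D_b$ in a matrix with few rows.

\begin{lemma}\label{matrix}
There is an $h\times c$ matrix $\Xi$, with $h=O(\sqrt n)$, whose vanishing minors are exactly the following:
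\begin{itemize}
\item for each $20\leq b\leq c$, a family of $D_b$ minors with column set $\{b-19,\dots,b\}$;
\item if $c>K$, a family of $D$ minors with column set $\{1,\dots,K\}$.
\end{itemize}
Two distinct vanishing minors with the same columns have non-adjacent row sets, and two with the same rows have disjoint column sets. No vanishing minor contains a smaller one.
\end{lemma}

\begin{proof}
Fix a residue class modulo $20$. For $b$ in this class, the sets $\{b-19,\dots,b\}$ are disjoint. On each of them, place a matrix given by Lemma \ref{block}, with $m=20$, $p=\lceil\sqrt n\rceil$, $N=20p$ and $D_b$ vanishing minors. This is possible since $p^{10}\geq n^3$. Fill each unused column with ones, regarding it as a block by itself, and scale the rows of every block generically. By Lemma \ref{glue}, we get a matrix with $c$ columns in which only the prescribed minors vanish. This gives twenty matrices. If $c>K$, construct one more in the same way, from a single block on the columns $1,\dots,K$ with $m=K$, $p=2$, $N=2K$ and $D$ vanishing minors.

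In each of these matrices, the column sets of two vanishing minors are equal or disjoint, and have size at least two. So their transposes are separated. Scale the columns of each matrix generically and stack the matrices on top of each other. By the transpose of Lemma \ref{glue}, no new minor vanishes. The last assertions follow from the construction.
\end{proof}

Let $e_1,\dots,e_r$ be the standard basis of $\R^r$, and identify $\R^\rho$ with the span of $e_1,\dots,e_\rho$. Since $\rho_*\geq n^{3/4}$, we can choose disjoint sets $C_i\subset\{h+1,\dots,\rho_*\}$ with $|C_i|=s_i$. For $1\leq b\leq c$, define $z_b\in\R^{\rho_b}$ as follows. Its first $h$ coordinates form the $b$-th column of $\Xi$. Its other coordinates are generic, with one exception: on each $C_i$, the vector $z_2$ equals $\mu_iz_1$ for a generic scalar $\mu_i$. For $b\geq2$, put
\[ X_b=\{e_1,\dots,e_{\rho_b},z_1,\dots,z_b\}. \]

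\begin{proposition}\label{polynomials}
Each $X_b$ is a configuration. We have $\langle W^*,w_{X_2}\rangle=f+R_*-\sum_i\delta(s_i)$ and, for $b\geq3$,
\[ w_{X_b}=\big[(1+t)^{\rho_b-\rho_{b-1}+1}\,w_{X_{b-1}}\big]_{\rho_b}-E_b\,t^{\rho_b-1}, \]
where $E_b$ is the number of vanishing minors of $\Xi$ with last column $b$.
\end{proposition}

\begin{proof}
A linear relation in $X_2$ expresses a combination of $z_1$ and $z_2$ in the standard basis. The matrix $(z_1|z_2)$ has no zero entry, and two of its rows are proportional exactly when they lie in the same $C_i$. So a subset $A\subseteq X_2$ has rank $\min(|A|,\rho_*)$, unless its complement consists of $j+2\geq2$ basis vectors indexed by a single $C_i$. In that case its rank is $|A|-1=\rho_*-1-j$. In particular, no two vectors are proportional. Lemma \ref{rules}(4) gives
\[ w_{X_2}=u_{\rho_*,\rho_*+2}-\sum_i\sum_{j\geq0}\binom{s_i}{j+2}t^{\rho_*-1-j}. \]
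Since the last state has value $f$, this proves the first formula.

Let $b\geq3$ and $X'=X_b\setminus\{z_b\}$. To a vanishing minor $\Xi[I,J]$ with $\max J=b$, attach the set
\[ \Gamma_{I,J}=\{e_i: i\leq\rho_b,\ i\notin I\}\cup\{z_j:j\in J\}, \]
which has $\rho_b$ elements. It is a minimal dependent set. Indeed, the smaller minors of $\Xi[I,J]$ are non-zero. So, up to a scalar, there is a unique combination $\sum_{j\in J}a_jz_j$ vanishing on $I$, and all the $a_j$ are non-zero. Its coordinates of index $h<i\leq\rho_b$ are non-zero, by the genericity of $z_b$. Its coordinates of index $i\leq h$ outside $I$ are also non-zero, since otherwise a minor with columns $J$ and row set adjacent to $I$ would vanish.

Now suppose that $A\subseteq X'$ does not span $\R^{\rho_b}$ and that $z_b\in\spn A$. Choose a hyperplane $H\supseteq A$ of $\R^{\rho_b}$ spanned by elements of $X'$, and let $I$ be the support of its equation. This equation is defined over the field generated by the coordinates of $z_1,\dots,z_{b-1}$. As $z_b\in H$, genericity forces $I\subseteq\{1,\dots,h\}$. The basis vectors in $H$ are the $e_i$ with $i\notin I$, so $H$ contains at least $|I|-1$ of the vectors $z_1,\dots,z_{b-1}$. Any $|I|-1$ of these give, together with $z_b$, a vanishing minor $\Xi[I,J]$ with $\max J=b$. By Lemma \ref{matrix}, there is only one such $J$. Thus $H\cap X_b=\Gamma_{I,J}$, and minimality gives $A\cup\{z_b\}=\Gamma_{I,J}$.

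It follows that the ranks of the subsets of $X_b$ are the same as if $z_b$ were generic in $\R^{\rho_b}$, except that the $E_b$ sets $\Gamma_{I,J}$ have rank $\rho_b-1$ instead of $\rho_b$. In particular, $X_b$ is a configuration. Finally, $X'$ is obtained from $X_{b-1}$ by adding $\rho_b-\rho_{b-1}$ vectors, each outside the span of the previous ones. We conclude by parts (3) and (4) of Lemma \ref{rules}.
\end{proof}

The configuration $X_c$ consists of $r+c=n$ vectors of $\R^r$. We apply \eqref{adjoint} at each step of the descent, noting that the weight of $t^{\rho_b-1}$ at the state of rank $\rho_b$ and corank $b$ is $V_b$. Proposition \ref{polynomials} and Lemma \ref{expansion} give
\[ f(X_c)=\langle W^*,w_{X_2}\rangle-\sum_{b=3}^cE_bV_b=f+R_*-\sum_i\delta(s_i)-DV_K-\sum_{b=20}^cD_bV_b=f. \]
This finishes the proof of Theorem \ref{thmA}.

\section{Gaps}

It remains to examine the two ends of the range. The arguments of this section do not depend on the dimension.

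\subsection{Arrangements with few regions}

We use two results on the real projective plane, stated for points. By Beck's theorem \cite{Beck}, there is an absolute constant $\kappa>0$ such that $n$ points, at most $n-k$ of which are collinear, span at least $\kappa nk$ lines. By a result of Gr\"unbaum \cite{Gru}, a configuration $P$ of $N$ points of rank three has $f(P)\geq3N-6$, unless $N-1$ of its points are collinear.

\begin{lemma}\label{pencil}
Let $X$ be a configuration of $n$ vectors. Let $\ell$ be a subspace of dimension two containing exactly $n-k\geq2$ of them, with $k\geq1$. Let $P$ be the projection of $X$ from a generic vector of $\ell$, in which the vectors of $\ell$ are identified to a single point $o$. Then $P$ has $k+1$ points, and $a=f(P)$ satisfies
\[ an-ak\leq f(X)\leq an-\tfrac12ak. \]
\end{lemma}

\begin{proof}
Put $Y=X\setminus\ell$ and $Z=X\cap\ell$. By genericity, the points of $Y$ have distinct images, all different from $o$. For $A\subseteq Y$, the point $o$ lies outside the span of the image of $A$ exactly when $\spn A\cap\ell=0$, and in that case the rank of $A$ is preserved. Pairing $A$ with $A\cup\{o\}$ in \eqref{defw} and using \eqref{nbc}, we see that $a$ is the number of nbc sets of $Y$ whose span meets $\ell$ trivially.

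Next, we have
\[ 2f(X)=\sum_{A\subseteq Y}(-1)^{|A|-\rk A}\sum_{B\subseteq Z}(-1)^{|B|-\rk(A\cup B)+\rk A}. \]
The inner sum is $2(n-k)$ if $\spn A\cap\ell=0$. It is zero if $\spn A$ contains an element of $Z$, and it equals $2$ otherwise. Hence $f(X)=a(n-k)+a'$, where $a'$ counts the nbc sets of $Y$ whose span meets $\ell$ in a one-dimensional subspace containing no element of $Z$.

For such a set $A$, write a non-zero vector of $\spn A\cap\ell$ in the basis $A$. At least two coefficients are non-zero, since $Y\cap\ell$ is empty. Removing either of two corresponding elements gives an nbc set counted by $a$. Thus $0\leq2a'\leq ak$.
\end{proof}

\begin{proposition}\label{small}
Let $n$ be large and let $X$ be a configuration of $n$ vectors, of any rank, with $\frac54n^{3/2}\leq f(X)\leq2n^{3/2}$. Then $f(X)\in F_2(n)$ or $f(X)/2\in F_2(n-1)$.
\end{proposition}

\begin{proof}
Write $f=f(X)$. We may assume that $\rk X\geq4$. Every projective line spanned by $X$ is spanned by an nbc set, so there are at most $2f$ such lines. Beck's theorem, applied to a generic projection of $X$ to the plane, gives a line $\ell$ containing $n-k\geq n/2$ points of $X$. Here $k\geq2$. With $P$ and $a$ as in Lemma \ref{pencil}, we get
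\[ f\leq an-a,\qquad \tfrac54\sqrt n\leq a\leq4\sqrt n. \]

Suppose first that $a\geq3(k-1)$. Then $f\geq an-a^2/3-a$. In the notation of Theorem \ref{martinov}, this implies $f>T_{a-1}=an-\frac12a^2-\frac12a+1$. If $\binom a2\geq n-a-2$, there is no planar gap above $T_{a-1}$, so $f\in F_2(n)$. Otherwise $F_2(n)$ contains the interval $[(a+1)(n-a),T_a]$. This interval contains $f$, because $n\leq\frac23a^2$ gives
\[ (a+1)(n-a)=an+n-a^2-a\leq an-\tfrac13a^2-a, \]
while $T_a=an+n-\binom a2-2a>an-a$.

Suppose now that $a<3(k-1)$. If $P$ had rank $\rho\geq4$, a basis of $P$ would give $2^{\rho-1}$ regions, and each further hyperplane would add at least $2^{\rho-2}\geq 4$ more. This would force $a\geq4(k-1)$. So $P$ has rank three, $X$ has rank four, and by Gr\"unbaum's result $k$ points of $P$ are collinear.

If $o$ is one of them, then all but one of the points of $X$ lie in a plane, and $f/2\in F_2(n-1)$ by Lemma \ref{rules}(3). If not, $X\setminus\ell$ and the centre of projection span a plane which does not contain $\ell$. As the centre is generic on $\ell$, the set $X\setminus\ell$ lies on a line skew to $\ell$. Then $f=2k(n-k)$ by Lemma \ref{rules}(1). The number $k(n-k)$ belongs to $F_2(n-1)$: it is given by two pencils of $k$ and $n-k$ lines having one line in common.
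\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $f=f(X)\in F_d(n)$ with $f\geq\frac54n^{3/2}$. Then $f\leq S_d$. If $f\leq2n^{3/2}$, condition (i) holds by Proposition \ref{small}. If $f>2^{n-1}-n=S_{n-3}$, then $X$ has rank $n$ or $n-1$. In the first case $f=2^{n-1}$. In the second case $X$ has a unique minimal dependent set, of some size $s\geq3$, and Lemma \ref{rules} gives
\begin{equation}\label{top}
f=2^{n-s}(2^{s-1}-1)=2^{n-1}-2^{n-s}.
\end{equation}
So (iii) holds. In the remaining range, (ii) holds.

Conversely, let $f\leq S_d$. A number satisfying (i) lies in $F_3(n)$, by Lemma \ref{rules}(3). Suppose that $f$ satisfies (ii). If $f\leq S_2$, it lies in $F_2(n)$ by Theorem \ref{martinov}. Otherwise $S_{d'-1}<f\leq S_{d'}$ for some $3\leq d'\leq\min(d,n-3)$, and Theorem \ref{thmA} applies. Finally, suppose that $f$ satisfies (iii). If $f=2^{n-1}$, then $d\geq n-1$ and we take $n$ independent vectors. If not, then $d\geq n-2$ and we use \eqref{top}. \qed

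\begin{remark}
For $s\leq\sqrt{2n}-2$, the planar gap following $T_{s-1}$ contains an odd number. Theorem \ref{thmB} therefore shows that the largest integer below $\min(S_d,\,2^{n-1}-n)$ which is missing from $F_d(n)$ is $(\sqrt2+o(1))\,n^{3/2}$, uniformly in $d\geq3$.
\end{remark}

\end{document}
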